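\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\chara}{char}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathfrak{n}}

\title[The Bhaskhar--Haase bounds]{A short proof of the Bhaskhar--Haase bounds on the Brauer $p$-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16K50, 12J10}
\keywords{Brauer $p$-dimension, period and index, imperfect residue field, symbol length}

\begin{document}

\begin{abstract}
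Let $K$ be a complete discretely valued field whose residue field has characteristic $p$ and $p$-rank $n$. For $n\leq 3$, Bhaskhar and Haase showed that the Brauer $p$-dimension of $K$ is at least $\min(n,2)$ and at most $n+1$. We give a short proof for every prime $p$. Starting from the generation of the Brauer group by symbols, it needs only Hensel's lemma, the Steinberg relation and linear algebra. Differential forms and Kato's filtration play no role in it. A separate final section treats $p=2$ and arbitrary $n$, the remaining case of the conjecture of Bhaskhar and Haase.
\end{abstract}

\maketitle

\section{Introduction}

A central simple algebra $A$ has a \emph{period} $\per(A)$, the order of its Brauer class, and an \emph{index} $\ind(A)$, the degree of the division algebra in that class. The period divides the index, and the index divides a power of the period. For a prime $p$ and a field $K$, the \emph{Brauer $p$-dimension} $\Br_p\dim(K)$ records which power is needed. It is the infimum of the integers $d\geq 0$ such that $\ind(A)\mid\per(A)^d$ whenever $A$ is an algebra of $p$-power period over a finite extension of $K$.

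From now on $K$ is a complete discretely valued field whose residue field $\kappa$ has characteristic $p$ and finite $p$-rank $n$, so that $[\kappa:\kappa^p]=p^n$. For $\chara(K)=0$ and $n\geq 1$, Parimala and Suresh \cite{PS} obtained $\lfloor n/2\rfloor\leq\Br_p\dim(K)\leq 2n$. Bhaskhar and Haase sharpened this in low rank.

\begin{theorem}[\cite{BH}, Thm 1.3]\label{bh}
If $\chara(K)=0$ and $n\leq 3$, then
\[\min(n,2)\leq\Br_p\dim(K)\leq n+1.\]
\end{theorem}

Their upper bound combines Kato's description of the graded pieces of the Brauer group, the Bloch--Gabber--Kato theorem and a long analysis of logarithmic $2$-forms. They conjectured that $n\leq\Br_p\dim(K)\leq n+1$ for all $n$.

Chipchakov \cite[Thm 2.1]{Ch} proved the conjectured lower bound. Srimathy \cite[Cor.~4.5]{Sr} proved the upper bound for odd $p$, working with the unit filtration on Milnor $K$-theory. The splitting fields in \cite{Sr} are the \emph{pseudo-perfect} extensions, generated by $p$-th roots of a parameter and of a lifted $p$-basis. For $p=2$ such an extension can fail to split a class of period $2$, and the results on Brauer classes in \cite{Sr} and \cite{Du} then assume that $\Br(\kappa)$ has no $2$-torsion. For $p=2$ and $n=2,3$, we know of no earlier proof of the upper bound other than that of \cite{BH}.

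We give a short proof of the following statement, which contains Theorem \ref{bh}.

\begin{theorem}[Theorem \ref{main}]\label{intromain}
We have $\Br_p\dim(K)\geq n$. If $n\leq 3$ or $p$ is odd, then $\Br_p\dim(K)\leq n+1$.
\end{theorem}

The one substantial input is that classes of period $p$ are sums of symbols. This gives no bound on the number of symbols, and the proofs in \cite{BH} and \cite{Sr} rest on it as well. The argument has three parts.

For odd $p$ we follow Srimathy, to whom both the splitting field and the reason that it splits are due. Here we claim only a shortening: a congruence modulo $p$ and the Steinberg relation suffice, and no filtration is needed.

The main simplification is at $p=2$. We keep the plan of \cite{BH}, which is to move the first entries of the symbols into a $2$-basis. In place of the theory of differentials, we observe that a linear dependence over $\kappa^2$ shortens a sum of symbols (Lemma \ref{length}).

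For the lower bound we use Chipchakov's algebra, which is built on a totally ramified elementary abelian extension. The construction of that extension occupies much of \cite{Ch}. Since we are allowed to enlarge $K$, a single explicit polynomial provides it.

With heavier tools we also remove the restriction on $n$. To our knowledge this is new, and it completes the proof of the conjecture.

\begin{theorem}[Theorem \ref{all}]\label{introall}
If $p=2$, then $\Br_2\dim(K)\leq n+1$ for every $n$.
\end{theorem}

Section \ref{prelim} contains two lemmata on symbols and $p$-th powers, and Section \ref{symbols} bounds symbol lengths for $p=2$. Section \ref{dimension} finishes the proof of Theorem \ref{intromain}. Section \ref{higher} proves Theorem \ref{introall} and is not used elsewhere.

\section{Preliminaries}\label{prelim}

Let $R$ be the valuation ring of $K$ and $\pi$ a parameter. Bars denote residues, and $t_1,\ldots,t_n\in R^*$ denote lifts of a $p$-basis of $\kappa$. For a finite extension $L/K$, we write $S$ for its valuation ring and $\n$ for the maximal ideal of $S$. In Sections \ref{prelim} and \ref{symbols} we assume that $K$ has characteristic $0$ and contains a primitive $p$-th root of unity $\zeta$.

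\subsection{Symbols over complete discretely valued fields}

The \emph{symbol} $(a,b)$ is the Brauer class of the algebra with generators $x,y$ and relations $x^p=a$, $y^p=b$, $xy=\zeta yx$. It is bimultiplicative and killed by $p$. It satisfies $(a,-a)=0$ and the Steinberg relation $(a,1-a)=0$.

\begin{theorem}[\cite{MS}]\label{ms}
Over a field containing a primitive $p$-th root of unity, the $p$-torsion subgroup ${}_p\!\Br$ of the Brauer group is generated by symbols.
\end{theorem}

The next lemma is a case of a classical computation (cf.\ \cite[Lemma 4.1]{BK}).

\begin{lemma}\label{vanish}
Let $L/K$ be finite and let $a,b\in pS$. If $p=2$, assume also that $a\in 2\n$. Then $(1-a,1-b)=0$ in $\Br(L)$.
\end{lemma}

\begin{proof}
We may assume $a\neq 0$. Put $c=1-ab$. The polynomial $p^{-2}\big((1+pX)^p-c\big)$ has coefficients in $S$. Its reduction is $X+\overline{ab/p^2}$ if $p$ is odd, and $X^2+X$ if $p=2$. By Hensel's lemma it has a root, so $c$ is a $p$-th power. The Steinberg relation for
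\[\frac{1-a}{c}+\frac{a(1-b)}{c}=1\]
now gives $0=(1-a,\,a(1-b))=(1-a,1-b)$.
\end{proof}

\subsection{$p$-th powers modulo $p$}

We consider finite extensions $L/K$ such that
\begin{equation}\label{H}
\pi\text{ is a $p$-th power in }S,\quad\text{and}\quad t_1,\ldots,t_n\text{ are $p$-th powers in }S/pS.
\end{equation}
The basic example is the pseudo-perfect extension
\[L_t=K\big(\sqrt[p]{\pi},\sqrt[p]{t_1},\ldots,\sqrt[p]{t_n}\big),\]
whose degree divides $p^{n+1}$.

\begin{lemma}\label{frob}
If $L$ satisfies \eqref{H}, then
\[K^*\subset L^{*p}(1+pS)\qquad\text{and}\qquad 1+\pi R\subset L^{*p}(1+p\n).\]
\end{lemma}

\begin{proof}
Let $B\subset R$ be the subring generated by $\pi$, the $t_i$ and all $p$-th powers. It maps onto $\kappa$, so $R=B+\pi R$, and iterating gives $R=B+pR$. The $p$-th powers in $S/pS$ form a subring, which contains the image of $B$ by \eqref{H}. Hence every element of $R$ is a $p$-th power modulo $pS$. Thus $R^*\subset L^{*p}(1+pS)$, and the first inclusion follows because $\pi\in L^{*p}$.

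For the second, write $\pi=s^p$. Given $a\in R$, choose $b\in S$ with $a\equiv b^p \pmod{pS}$. Then $1+\pi a\equiv 1+(sb)^p\equiv(1+sb)^p\pmod{p\n}$.
\end{proof}

For $p=2$, let $N\subset{}_2\!\Br(K)$ be the subgroup generated by the symbols $(\pi,x)$ and $(u,x)$ with $u\in 1+\pi R$ and $x\in K^*$.

\begin{corollary}\label{split}
Let $L$ satisfy \eqref{H}. If $p$ is odd, then $L$ splits every class in ${}_p\!\Br(K)$. If $p=2$, then $L$ splits every class in $N$.
\end{corollary}

\begin{proof}
For odd $p$, Lemmata \ref{frob} and \ref{vanish} show that $L$ splits every symbol over $K$, and Theorem \ref{ms} applies. For $p=2$ the same lemmata show that $L$ splits $(u,x)$. It splits $(\pi,x)$ because $\pi$ is a square in $L$.
\end{proof}

\section{Symbol length for $p=2$}\label{symbols}

In this section $p=2$, $F=\kappa^2$ and $Q={}_2\!\Br(K)/N$. For $a,b\in\kappa^*$, let $\{a,b\}\in Q$ be the class of $(\tilde a,\tilde b)$, where $\tilde a,\tilde b\in R^*$ are lifts. By the definition of $N$, it does not depend on the lifts. These symbols are symmetric and bimultiplicative, and they generate $Q$ by Theorem \ref{ms}. Moreover,
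\begin{equation}\label{rel}
\{a,a\}=0,\qquad\text{and}\qquad\{a,b\}=\{c,\,ab/c\}\quad\text{if }c=a+b\neq 0.
\end{equation}
The first relation holds because $a=-a$ in $\kappa$. The second follows by expanding the Steinberg relation $\{a/c,b/c\}=0$.

The proof of the next lemma borrows the Hasse--Witt invariant and Witt's chain equivalence from the theory of diagonal forms (cf.\ \cite[\S 3]{Mi}). It uses no result of that theory.

\begin{lemma}\label{length}
Let $\gamma=\sum_{i=1}^m\{a_i,b_i\}\in Q$ be written with as few symbols as possible, and let $E=F(a_1,b_1,\ldots,a_m,b_m)$. Then $[E:F]>2m$.
\end{lemma}

\begin{proof}
For a family $u=(u_1,\ldots,u_r)$ in $E^*$, put $w(u)=\sum_{i<j}\{u_i,u_j\}$. This is unchanged if the $u_i$ are reordered or multiplied by elements of $F^*$. We have
\begin{equation}\label{rec}
w(u)=\{u_1,u_2\}+\{u_1u_2,\,u_3\cdots u_r\}+w(u_3,\ldots,u_r).
\end{equation}
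The first two terms add up to $\{u_1u_2,\,u_2u_3\cdots u_r\}$. By induction, $w(u)$ is a sum of $\lfloor r/2\rfloor$ symbols.

Since $w(a,b,ab)=\{a,b\}$ and the product of $a$, $b$, $ab$ is a square, we have
\[\gamma=w(a_1,b_1,a_1b_1,\ \ldots,\ a_m,b_m,a_mb_m).\]
Let $u$ be a family in $E^*$ of least length $r$ with $w(u)=\gamma$. Then $r\geq 2m$, so it suffices to show that $1,u_1,\ldots,u_r$ are linearly independent over $F$.

Suppose not. After reordering and rescaling, $u_1+\cdots+u_j$ equals $0$ or $1$ for some $j\geq 1$. Among all such families of length $r$, take one with $j$ least. If $j=1$, then $u_1=1$ and we can delete it. If $j\geq 2$ and $u_1=u_2$, we can delete both by \eqref{rec}. Otherwise we replace $u_1,u_2$ by $c=u_1+u_2$ and $u_1u_2/c$. This preserves $w(u)$ by \eqref{rel} and \eqref{rec}, and after reordering it lowers $j$. Each case contradicts minimality.
\end{proof}

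\begin{proposition}\label{slots}
If $n\leq 3$, then every element of $Q$ can be written as $\sum_{i=1}^m\{a_i,b_i\}$ with $a_1,\ldots,a_m$ $2$-independent.
\end{proposition}

\begin{proof}
Take an expression with $m$ least. Lemma \ref{length} gives $2m<8$, so $m\leq 3$. Every subsum is also as short as possible. Applying the lemma to subsums with one and two terms, we see that the fields $E_i=F(a_i,b_i)$ have degree $4$ over $F$ and are pairwise distinct. This settles $m\leq 1$.

Let $m\geq 2$. We are free to interchange $a_i$ and $b_i$. Since $E_1\neq E_m$, we can arrange that $a_1\notin E_m$. If $m=3$, we also arrange that $a_2\notin F(a_1)$. The field $F(a_1,\ldots,a_{m-1})$ has degree at most $4$ and differs from $E_m$, so it does not contain $E_m$. We can therefore take $a_m$ outside it.
\end{proof}

\section{The Brauer $p$-dimension}\label{dimension}

We now drop the assumptions on $\chara(K)$ and $\zeta$, and recall some standard reductions (cf.\ \cite[\S 1]{PS}).

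\begin{remark}\label{reduce}
Fix $p$ and $n$. A finite extension of $K$ is again complete, and its residue field again has $p$-rank $n$. To prove the upper bound for all such fields, it is therefore enough to show that $\ind(\alpha)\mid p^{n+1}$ for all such $K$ and all $\alpha\in{}_p\!\Br(K)$. Indeed, if $\beta$ has period $p^e$, then an extension of degree dividing $p^{n+1}$ splits $p^{e-1}\beta$, and induction on $e$ gives $\ind(\beta)\mid p^{e(n+1)}$.

If $\chara(K)=p$, then $K\simeq\kappa((\pi))$ and $[K^{1/p}:K]=p^{n+1}$. The field $K^{1/p}$ splits $\alpha$ because Frobenius induces multiplication by $p$ on $\Br(K)$; this case is due to Albert. If $\chara(K)=0$, adjoining $\zeta$ is an extension of degree prime to $p$ and preserves $\ind(\alpha)$. We may thus work under the assumptions of Section \ref{prelim}.
\end{remark}

\begin{proposition}\label{upper}
If $n\leq 3$ or $p$ is odd, then $\Br_p\dim(K)\leq n+1$.
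\end{proposition}

\begin{proof}
We apply Remark \ref{reduce} and take $\alpha\in{}_p\!\Br(K)$. If $p$ is odd, $L_t$ splits $\alpha$ by Corollary \ref{split}. If $p=2$, Proposition \ref{slots} gives $\alpha\equiv\sum_{i=1}^m(t_i,b_i)\pmod N$ for units $t_i,b_i$ with $\bar t_1,\ldots,\bar t_m$ $2$-independent. Complete the $t_i$ to lifts of a $2$-basis. Then $L_t$ splits each $(t_i,b_i)$, and it splits $N$ by Corollary \ref{split}. In both cases $\ind(\alpha)$ divides $[L_t:K]$, which divides $p^{n+1}$.
\end{proof}

The algebra in the next proof is that of \cite[Lemma 3.6]{Ch}. The use of Artin--Schreier equations in characteristic $0$ goes back to MacKenzie and Whaples \cite{MW}.

\begin{proposition}\label{lower}
For all $p$ and $n$, we have $\Br_p\dim(K)\geq n$.
\end{proposition}

\begin{proof}
Let $n\geq 1$ and $q=p^n$. After a finite unramified extension we may assume that $\F_q\subset\kappa$. Normalize the valuation by $v(\pi)=1$. Let $x$ be a root of $f=X^q-X-\pi^{-1}$ and put $L=K(x)$. Then $v(x)=-1/q$, so $L/K$ has degree $q$ and residue field $\kappa$. Since $p$ divides $\binom qi$ for $0<i<q$, we have
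\[f(x+Y)=Y^q-Y+\sum_{0<i<q}\binom qi x^{q-i}Y^i\equiv Y^q-Y\pmod{\n}.\]
By Hensel's lemma this polynomial has one root in $S$ above each element of $\F_q$. So $L/K$ is Galois, and $\sigma\mapsto\overline{\sigma(x)-x}$ is a bijection from its group $G$ onto $\F_q$. It is a homomorphism because $G$ acts trivially on $\kappa$. Hence $G\simeq(\mathbb Z/p)^n$; let $\sigma_1,\ldots,\sigma_n$ be a basis.

Let $A=\bigoplus_I Ly^I$, with $I\in\{0,\ldots,p-1\}^n$, be the crossed product defined by
\[y_iy_j=y_jy_i,\qquad y_i^p=t_i,\qquad y_ic=\sigma_i(c)y_i\quad(c\in L).\]
It is a tensor product of $n$ cyclic algebras of degree $p$, so $\per(A)\mid p$. The subring $\Lambda=\bigoplus_I Sy^I$ has the two-sided ideal $\n\Lambda$, and
\[\Lambda/\n\Lambda=\kappa[Y_1,\ldots,Y_n]/(Y_1^p-\bar t_1,\ldots,Y_n^p-\bar t_n)=\kappa^{1/p}\]
is a field. Given nonzero $a,b\in A$, choose integers $i,j$ such that $x^ia$ and $bx^j$ lie in $\Lambda\setminus\n\Lambda$. Their product is nonzero modulo $\n\Lambda$, so $ab\neq 0$. Thus $A$ is a division algebra, of index $p^n$ and period $p$.
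\end{proof}

\subsection{Main Theorem}

Propositions \ref{upper} and \ref{lower} together prove the following, and with it Theorem \ref{bh}.

\begin{theorem}\label{main}
Let $K$ be a complete discretely valued field whose residue field has characteristic $p>0$ and finite $p$-rank $n$. Then $\Br_p\dim(K)\geq n$. If $n\leq 3$ or $p$ is odd, then $\Br_p\dim(K)\leq n+1$.
\end{theorem}

\section{The conjecture for $p=2$}\label{higher}

This section goes beyond Theorem \ref{bh} and does use differentials. Let $p=2$, $\chara(K)=0$ and $F=\kappa^2$, with $n$ arbitrary. We perturb the equations of $L_t$ by multiples of $2$. The new field still splits $N$, and the perturbation can be chosen so that it also kills a given element of $Q$.

The symbols of Section \ref{symbols} satisfy the Steinberg relation, so they define a surjection $k_2(\kappa)=K_2(\kappa)/2\to Q$. We write $\dlog x=dx/x$ and $\dlog\{x,y\}=\dlog x\wedge\dlog y$. We use four published facts, in which $E$ denotes a field between $F$ and $\kappa$.

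\begin{enumerate}
\item[(A)] If $\gamma\in k_2(\kappa)$ and $\dlog\gamma$ vanishes in $\Omega^2_{\kappa/E}$, then $\gamma$ is a sum of symbols $\{x,y\}$ with $x\in E^*$, $y\in\kappa^*$. This is \cite[Lemma 5.6, Thm 5.7]{So}, a consequence of Kato's lemma, combined with the injectivity of $\dlog\colon k_2(\kappa)\to\Omega^2_\kappa$ (\cite{Ka}, \cite[Thm 2.1]{BK}).
\item[(B)] A $\kappa$-subspace of $\Der_E(\kappa)$ closed under brackets and squares equals $\Der_{E'}(\kappa)$ for a field $E'$ between $E$ and $\kappa$ \cite[\S 8.16]{Ja}.
\item[(C)] The inverse Cartier operator $a\dlog x\mapsto a^2\dlog x$ is a well-defined additive map $\Omega^1_\kappa\to\Omega^1_\kappa/d\kappa$ \cite[\S 9.2]{GS}. It therefore induces a map $\Omega^1_{\kappa/E}\to\Omega^1_{\kappa/E}/d\kappa$.
\item[(D)] If $L/K$ is finite with residue field $\ell$, there is an additive map $\iota\colon\Omega^1_\ell\to\Br(L)$ such that
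\[\iota(\bar a\dlog\bar b)=\iota(\bar a^2\dlog\bar b)=(1+4a,b)\qquad(a\in S,\ b\in S^*).\]
It is the map $\bar a\dlog\bar b\mapsto[\bar a,\bar b)\in\Br(\ell)$ of \cite[\S 9.2]{GS}, followed by $\Br(\ell)\simeq\Br(S)\to\Br(L)$.
\end{enumerate}

\subsection{Two lemmata}

We view $2$-forms as alternating forms on the $\kappa$-vector space $\Der_F(\kappa)$. The computation with $\xi^2$ below is modelled on the restricted symplectic geometry of Bezrukavnikov and Kaledin \cite{BeK}.

\begin{lemma}\label{isotropic}
Let $\gamma\in k_2(\kappa)$, and let $2r$ be the rank of $\omega=\dlog\gamma$. There is a field $F\subset E\subset\kappa$ with $[E:F]=2^r$ such that $\omega$ vanishes in $\Omega^2_{\kappa/E}$.
\end{lemma}

\begin{proof}
Let $E$ be any intermediate field such that $\omega$ is nonzero on $T=\Der_E(\kappa)$, and let $T_0\neq T$ be the radical of $\omega$ on $T$. It suffices to find $g\in\kappa\setminus E$ killed by $T_0$. For then $\Der_{E(g)}(\kappa)$ is a hyperplane of $T$ containing $T_0$, so the rank of $\omega$ on it is smaller by $2$. Starting from $E=F$, we finish in $r$ steps.

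If $T_0$ is closed under squares, it is also closed under $[\xi,\xi']=(\xi+\xi')^2+\xi^2+(\xi')^2$, and (B) provides $g$. Otherwise take $\xi\in T_0$ with $\xi^2\notin T_0$. Write $\omega=\sum_k\varphi_k\wedge\psi_k$ with $\varphi_k,\psi_k\in\dlog\kappa^*$, and put $A_k=\varphi_k(\xi)$, $B_k=\psi_k(\xi)$. The quotient rule gives $\varphi_k(\xi^2)=\xi(A_k)+A_k^2$, and likewise for $\psi_k$. In $\Omega^1_{\kappa/E}$ we thus have
\begin{align*}
0=\omega(\xi,-)&=\sum_k(A_k\psi_k+B_k\varphi_k),\\
\omega(\xi^2,-)&=\sum_k\big(\xi(A_k)\psi_k+\xi(B_k)\varphi_k\big)+\sum_k(A_k^2\psi_k+B_k^2\varphi_k).
\end{align*}
Apply $d$ to the first line and contract with $\xi$. This shows that the first sum in the second line equals $d(\sum_k A_kB_k)$. Applying (C) to the first line shows that the other sum is exact too. Hence $\omega(\xi^2,-)=dg$ for some $g\in\kappa$. This form vanishes on $T_0$ but not on $T$, so $g$ is as required.
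\end{proof}

Put $\ell=\kappa^{1/2}$ and $\tau_i=\bar t_i^{\,1/2}\in\ell$. For $x\in\kappa^*$, write
\[\dlog x=\sum_i x^{(i)}\dlog\bar t_i\quad\text{in }\Omega^1_\kappa,\qquad x^{1/2}=\sum_I c_I\tau^I\quad\text{in }\ell,\]
where $x^{(i)},c_I\in\kappa$ and $I$ runs over $\{0,1\}^n$, ordered in any way. Define
\[z_0(x)=x^{-1}\sum_{I<J}c_Ic_J\tau^{I+J}\in\ell.\]
Srimathy \cite{Sr} showed that the obstruction to splitting by $L_t$ comes from the Brauer group of the residue field. The next lemma computes how it varies with the perturbation.

\begin{lemma}\label{obstruction}
Let $L/K$ be finite with residue field $\ell$. Suppose that $\pi$ is a square in $L$ and that $t_i=s_i^2(1+2\epsilon_i)$ with $s_i,\epsilon_i\in S$ for all $i$. Put
\[z(x)=z_0(x)+\sum_i\bar\epsilon_i\,x^{(i)}\qquad(x\in\kappa^*).\]
Then $L$ splits $N$, and the induced map $Q\to\Br(L)$ sends $\{x,y\}$ to $\iota\big(z(y)\,dz(x)\big)$.
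\end{lemma}

\begin{proof}
Condition \eqref{H} holds, so $L$ splits $N$. Lift the $c_I$ to $\tilde c_I\in R$, and lift $x$ to $\tilde x=\sum_I\tilde c_I^{\,2}t^I$. Modulo $4S$,
\[\tilde x\equiv\Big(\sum_I\tilde c_Is^I\Big)^2+2\sum_{I<J}\tilde c_I\tilde c_Js^{I+J}+2\sum_i\epsilon_i\sum_{I:\,I_i=1}\tilde c_I^{\,2}s^{2I}.\]
The last inner sum has residue $x\,x^{(i)}$. So $\tilde x$ is a square times $1+2a$, where $a\in S$ and $\bar a=z(x)$. It remains to show that
\[(1+2a,1+2b)=\iota(\bar b\,d\bar a)\qquad(a,b\in S).\]
If $\bar a=0$, both sides vanish by Lemma \ref{vanish}. Otherwise put $c=1-4ab$. By Lemma \ref{vanish}, $(c,-)$ vanishes on $L^{*2}(1+2S)$, and this group contains $-2$ by Lemma \ref{frob}. Expanding the Steinberg relation $\big((1+2a)/c,\,-2a(1+2b)/c\big)=0$ therefore leaves
\[(1+2a,1+2b)=(c,a)=\iota(\bar a\bar b\dlog\bar a).\qedhere\]
\end{proof}

\subsection{The splitting field}

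\begin{theorem}\label{all}
Let $K$ be a complete discretely valued field whose residue field has characteristic $2$ and finite $2$-rank $n$. Then $\Br_2\dim(K)\leq n+1$.
\end{theorem}

\begin{proof}
By Remark \ref{reduce} we may assume $\chara(K)=0$, and it suffices to split a given $\alpha\in{}_2\!\Br(K)$ in degree $2^{n+1}$. Choose $\gamma\in k_2(\kappa)$ with the same image in $Q$ as $\alpha$, and let $\omega$, $r$, $E$ be as in Lemma \ref{isotropic}. By (A), $\gamma=\sum_k\{x_k,y_k\}$ with $x_k\in E^*$. If $r=0$, then $\alpha\in N$ and $L_t$ splits it. So let $r\geq 1$; in particular $\kappa$ is infinite.

Choose the $t_i$ so that $E=F(\bar t_1,\ldots,\bar t_r)$, and put $\kappa_1=\kappa(\tau_1,\ldots,\tau_r)$. From now on the indices satisfy $1\leq j\leq r<i\leq n$. We have $x_k^{(i)}=0$ and $z_0(x_k)\in\kappa_1$. Consider the matrix of $\omega$ with respect to $\dlog\bar t_1,\ldots,\dlog\bar t_n$. Its last $n-r$ rows vanish outside the block
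\[\omega_{ij}=\sum_k y_k^{(i)}x_k^{(j)}.\]
Since $\omega$ has rank $2r$, this $(n-r)\times r$ block has rank $r$.

We first choose the residues of the perturbation. For $\lambda\in R$, put
\[X_k=z_0(x_k)+\bar\lambda\sum_j\tau_jx_k^{(j)}\in\kappa_1,\qquad Y_k=z_0(y_k)+\bar\lambda\sum_j\tau_jy_k^{(j)}\in\ell.\]
The differential $d\colon\ell\to\Omega^1_\ell$ is $\kappa$-linear and maps $\kappa_1$ into $V=\bigoplus_j\kappa_1\,d\tau_j$. Hence
\[\eta_i:=\sum_k y_k^{(i)}\,dX_k=\sum_j(\theta_{ij}+\bar\lambda\omega_{ij})\,d\tau_j,\]
with $\theta_{ij}\in\kappa_1$ independent of $\lambda$. Some $r\times r$ minor of $(\theta_{ij}+\bar\lambda\omega_{ij})$ is a polynomial of degree $r$ in $\bar\lambda$. Fix $\lambda$ so that this minor is nonzero. Then the $\eta_i$ span $V$ over $\kappa_1$.

Write $\sum_kY_k\,dX_k=\sum_jg_j\dlog\tau_j$ with $g_j\in\ell$. As $g_j^2\in\kappa$, there are $e_i\in\kappa_1$ with
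\[\sum_i e_i\eta_i=\sum_jg_j^2\dlog\tau_j.\]

Now we construct the field. Let $s_j$ be a root of $s_j^2+2\lambda t_js_j=t_j$. Then $t_j=s_j^2(1+2\epsilon_j)$, where $\epsilon_j=\lambda t_j/s_j$ has residue $\bar\lambda\tau_j$. The residue field of $K_1=K(\sqrt\pi,s_1,\ldots,s_r)$ contains $\kappa_1$, so we can lift each $e_i$ to an integral element $\epsilon_i\in K_1$. Let $L$ be obtained from $K_1$ by adjoining square roots $s_i$ of the elements $t_i/(1+2\epsilon_i)$.

The extension $L/K$ has degree at most $2^{n+1}$, its ramification index is at least $2$, and its residue field contains $\ell$. So its degree is $2^{n+1}$ and its residue field is $\ell$. In Lemma \ref{obstruction} we have $z(x_k)=X_k$ and $z(y_k)=Y_k+\sum_ie_iy_k^{(i)}$. Therefore
\[\alpha_L=\iota\Big(\sum_kY_k\,dX_k+\sum_ie_i\eta_i\Big)=\iota\Big(\sum_j(g_j+g_j^2)\dlog\tau_j\Big),\]
which is zero by (D).
\end{proof}

Theorems \ref{main} and \ref{all} together establish \cite[Conjecture 1.5]{BH}.

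\begin{corollary}
If the residue field of a complete discretely valued field $K$ has characteristic $p>0$ and finite $p$-rank $n$, then $n\leq\Br_p\dim(K)\leq n+1$.
\end{corollary}

\begin{thebibliography}{BeK08}

\bibitem[BeK08]{BeK} R.~Bezrukavnikov and D.~Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. \textbf{21} (2008), 409--438.

\bibitem[BH20]{BH} N.~Bhaskhar and B.~Haase, \emph{Brauer $p$-dimension of complete discretely valued fields}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1611.01248.

\bibitem[BK86]{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986), 107--152.

\bibitem[Chi22]{Ch} I.~D.~Chipchakov, \emph{On the Brauer $p$-dimension of Henselian discrete valued fields of residual characteristic $p>0$}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:1611.03931.

\bibitem[Dut26]{Du} S.~Dutta, \emph{Period--index bounds for higher cohomology groups over complete discretely valued fields}, arXiv:2612.22305.

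\bibitem[GS06]{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Jac89]{Ja} N.~Jacobson, \emph{Basic algebra II}, 2nd ed., W.~H.~Freeman, 1989.

\bibitem[Kat82]{Ka} K.~Kato, \emph{Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two}, Invent. Math. \textbf{66} (1982), 493--510.

\bibitem[MW56]{MW} R.~E.~MacKenzie and G.~Whaples, \emph{Artin--Schreier equations in characteristic zero}, Amer. J. Math. \textbf{78} (1956), 473--485.

\bibitem[MS82]{MS} A.~S.~Merkurjev and A.~A.~Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.

\bibitem[Mil70]{Mi} J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

\bibitem[PS14]{PS} R.~Parimala and V.~Suresh, \emph{Period-index and $u$-invariant questions for function fields over complete discretely valued fields}, Invent. Math. \textbf{197} (2014), 215--235.

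\bibitem[Sob18]{So} M.~Sobiech, \emph{The behavior of differential, quadratic and bilinear forms under purely inseparable field extensions}, J. Algebra \textbf{499} (2018); arXiv:1512.02079.

\bibitem[Sri25]{Sr} S.~Srimathy, \emph{On Milnor $K$-theory in the imperfect residue case and applications to period-index problems}, arXiv:2510.03603.

\end{thebibliography}

\end{document}
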